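\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremstar}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\Sec}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\wC}{\widetilde C}

\title[Little cubes, operators and brane topology]{Little cubes, boundary-preserving operators and brane topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
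We give a direct proof of the theorem of Ginot, Tradler and Zeinalian that the shifted chains $C_{\ast+d}(\Map(S^n,X))$ on the sphere space of an $n$-connected Poincar\'e duality space form an $E_{n+1}$-algebra lifting the sphere product, over any commutative ring. We model these chains by linear operators on maps $I^n\to X$ which preserve boundary values. Little $(n+1)$-cubes act on such operators by a formula of Budney: rescale, then compose in order of height. The proof uses neither Hochschild cohomology nor the Deligne conjecture. It applies to all simply connected Poincar\'e duality spaces and to all closed oriented manifolds. We also determine the maps for which the structure is natural.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to construct the chain level operations of \emph{brane topology} by an explicit formula, using only classical simplicial homotopy theory. The formula is in Section~\ref{S:operators}, and its application to sphere spaces is in Section~\ref{S:brane}.

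Let us first recall the problem. Chas and Sullivan~\cite{CS} found a product and a bracket on the shifted homology of the free loop space of a closed oriented $d$-manifold $M$. Sullivan and Voronov~\cite[Section 5]{CV} replaced the circle by a sphere and defined the \emph{sphere product} on $H_{\ast+d}(M^{S^n})$, where $M^{S^n}=\Map(S^n,M)$. It intersects two families of spheres at their base points and then concatenates them. Concatenation accounts for an action of little $n$-cubes, as made precise by Gruher and Salvatore~\cite{GS}, but one more dimension is expected.

\smallskip
\noindent\textbf{Question:} \emph{Does the sphere product come from an action of little $(n+1)$-cubes on chains, with arbitrary coefficients?}
\smallskip

Ginot, Tradler and Zeinalian answered this for $n$-connected Poincar\'e duality spaces~\cite[Theorem 7.1]{GTZ}. We prove their theorem in the following form.

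\begin{theoremstar}[Theorem~\ref{T:main}]
Let $k$ be a commutative ring and $n\geq1$. Let $X$ be a simply connected Poincar\'e duality space, or a closed connected oriented manifold, of dimension $d$. Then $C_{\ast+d}(X^{S^n};k)$ has an $E_{n+1}$-algebra structure, natural for orientation preserving homology equivalences. When $X$ is a manifold, the induced product on homology is the sphere product.
\end{theoremstar}

The naturality clause needs a comment. In \cite{GTZ} it is asserted for all maps of Poincar\'e duality spaces, which are the maps of degree one. This is too much: the collapse $S^a\times S^a\to S^{2a}$ does not preserve the sphere product (Example~\ref{E:collapse}). We show that a degree one map of simply connected Poincar\'e duality spaces respects our structure if and only if it is a $k$-homology equivalence (Theorem~\ref{T:main} and Proposition~\ref{P:sharp}).

The earlier proofs that we know for general $n$ obtain the extra dimension from the higher Deligne conjecture. Hu~\cite{Hu} works over a field and applies~\cite{HKV} to the $E_n$-Hochschild cohomology of $C^\ast(X)$. The proof in \cite{GTZ} combines $E_\infty$ iterated integrals, an $E_\infty$ lift of Poincar\'e duality, a factorization algebra model for centralizers, and Dunn additivity. Klang~\cite{Kla} obtains a version for spectra from the $E_n$-Hochschild cohomology of iterated loop spaces. For $n=1$ see also \cite{CJ,Kle}, and for the approach through operads in cospans see \cite{Po}.

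Our proof has two ingredients. Consider the operators which send a map $I^n\to X$ to a linear combination of maps with the same boundary values.
\begin{itemize}
\item Such operators can be composed, and they can be rescaled into a subcube of $I^n$. Operators placed in disjoint subcubes commute. So a configuration of little cubes in $I^n\times I$ acts by rescaling to the shadows in $I^n$ and composing in order of height (Theorem~\ref{T:action}).
\item Since $I^n$ is contractible, an operator is determined up to homotopy by its values on constant maps. These values form a section of the fibrewise linearization of $X^{S^n}\to X$. Evaluation on the fundamental cycle identifies sections with $C_{\ast+d}(X^{S^n})$ (Proposition~\ref{P:duality}).
\end{itemize}

The rule ``rescale, then compose by height'' is due to Budney~\cite[\S2]{Bu}, who used it for spaces of long embeddings. Our contribution is to apply it to linear operators on mapping spaces. These are a topological counterpart of the module endomorphisms which define $E_n$-Hochschild cohomology. The description of string topology by sections of a parametrized object appears in \cite{Kle,Cr,Kla}. Fibrewise linearization comes from \cite{BK}, and the use of cochains on simplices as coefficients follows Sullivan and Cartan~\cite{Ca}. We use no result of \cite{GTZ}. We do not treat the framed version of the question, and we do not compare our structure with theirs beyond the product.

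\medskip
\noindent\textbf{Conventions and notations:}
\begin{enumerate}
\item We fix a commutative ring $k$ and an integer $n\geq1$. Modules, chains and orientations are over $k$. Complexes are graded homologically, $C_\ast$ denotes unnormalized chains, and $I=[0,1]$.
\item The free simplicial module on a simplicial set $E$ is $k[E]$. Simplicial modules are tensored degreewise. We use the basic theory of Kan fibrations and the Dold--Kan correspondence freely \cite{GJ,Ma}.
\item $\Tot$ is the \emph{direct sum} total complex of a simplicial chain complex. The shuffle map makes it a lax symmetric monoidal functor. It sends degreewise quasi-isomorphisms to quasi-isomorphisms, as one sees by filtering by simplicial degree.
\item $\mathcal C_{n+1}$ is the little cubes operad. An \emph{$E_{n+1}$-operad} is a nonnegatively graded dg operad with free symmetric group actions and a quasi-isomorphism to $C_\ast(\mathcal C_{n+1})$. An \emph{$E_{n+1}$-algebra structure} on a complex is a zigzag of quasi-isomorphisms to an algebra over such an operad. It determines an $E_{n+1}$-algebra in the derived $\infty$-category of $k$, which is the setting of \cite{GTZ}.
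\end{enumerate}

\section{Preliminaries on Poincar\'e duality and cochains}

\subsection{Duality with local coefficients}
As in \cite[\S5.4]{GTZ}, a \emph{Poincar\'e duality space} of dimension $d$ is a space $X$ with a cycle $[X]\in C_d(X)$ such that $\cap[X]:C^\ast(X)\to C_{d-\ast}(X)$ is a quasi-isomorphism. No finiteness is assumed.

\begin{definition}
We say that $X$ \emph{satisfies twisted duality} if moreover it is path connected and $\cap[X]:H^i(X;N)\to H_{d-i}(X;N)$ is bijective for every $i$ and every local system $N$ of $k$-modules.
\end{definition}

It is classical that closed connected oriented manifolds have this property.

\begin{lem}\label{L:twisted}
A simply connected Poincar\'e duality space satisfies twisted duality.
\end{lem}

\begin{proof}
The map $\cap[X]$ takes values in the finite free subcomplex spanned by the faces of the simplices of $[X]$. Hence $C_\ast(X)$ is a retract of that subcomplex in the derived category. Being free and bounded below, $C_\ast(X)$ is then chain homotopy equivalent to a bounded complex of finitely generated projective modules, and so is $C^\ast(X)$. It follows that $\cap[X]$ and $C^\ast(X)\otimes N\to C^\ast(X;N)$ are chain homotopy equivalences, for any module $N$. This gives duality for constant coefficients, and all local systems on $X$ are constant.
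\end{proof}

\subsection{Cochains on simplices}\label{SS:R}
Let $R^q_j=N^q(\Delta^j;k)$ be the normalized $q$-cochains on the $j$-simplex, placed in degree $-q$. Then $R$ is a simplicial dg algebra under the cup product. We use three facts about it.
\begin{itemize}
\item[(R1)] The unit $k\to R_j$ is a chain homotopy equivalence for each $j$.
\item[(R2)] Each simplicial module $R^q$ is contractible. Indeed, it corresponds under Dold--Kan to the complex $k\xrightarrow{\id}k$ in degrees $q+1$ and $q$.
\item[(R3)] The Barratt--Eccles operad $\mathcal E$ acts on $R$. Here $\mathcal E(r)$, $r\geq0$, is the normalized bar resolution of $k$ over $k[\Sigma_r]$. By Berger and Fresse \cite[first theorem of the Introduction]{BF}, it acts naturally on the normalized cochains of all simplicial sets, and a basis element of $\mathcal E(2)_0$ acts as the cup product.
\end{itemize}

For a simplicial set $E$, put $\wC_\ast(E)=\Tot(k[E]\otimes R)$. By (R1), the inclusion $C_\ast(E)\to\wC_\ast(E)$ is a quasi-isomorphism. We use it to identify the homology of the two complexes. The shuffle map and the cup product extend the cross product to $\wC_\ast$.

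If $F$ is an additive functor from simplicial modules to chain complexes, let $F(R)$ be the direct sum total complex with columns $F(R^q)$.

\begin{lem}\label{L:stable}
Let $F\to F'$ be a natural transformation of such functors, and suppose that all $F(R^q)$ and $F'(R^q)$ are acyclic. If $H_iF(V)\to H_iF'(V)$ is bijective for all $V$ and all $i\geq1$, then $F(R)\to F'(R)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $Z^q\subset R^q$ be the cocycles. The complex $F(R)$ is the colimit over $q$ of the total complexes of $F(R^0)\to\dots\to F(R^{q-1})\to F(Z^q)$. In each of these the last column is a subcomplex with acyclic quotient. So $H_iF(R)=\mathrm{colim}_q\,H_{i+q}F(Z^q)$, naturally in $F$.
\end{proof}

\section{Linearized sections of a fibration}

\subsection{The section complex}
Let $p:E\to Y$ be a Kan fibration and $V$ a simplicial module. Let $L(E;V)\to Y$ be the simplicial set over $Y$ whose set of $j$-simplices above $y\in Y_j$ is $k[p^{-1}(y)]\otimes V_j$, where $p^{-1}(y)\subset E_j$.

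\begin{definition}
We write $\Gamma(E/Y;V)$ for the simplicial module of sections of $L(E;V)\to Y$. An $m$-simplex $s$ is thus a family
\[
s(\theta,y)\in k[p^{-1}(y)]\otimes V_j,\qquad \theta:[j]\to[m],\quad y\in Y_j,
\]
compatible with faces and degeneracies. The \emph{section complex} of $p$ is
\[
\Sec(E/Y)=\Tot\,\Gamma(E/Y;R).
\]
\end{definition}

Sections pull back along maps to $Y$ and push forward along fibrewise maps. The formula $s(\theta,y)\otimes s'(\theta,y')$, together with the shuffle map and the cup product of $R$, gives a cross product $\Sec(E/Y)\otimes\Sec(E'/Y')\to\Sec(E\times E'/Y\times Y')$.

\begin{lem}\label{L:restrict}
The modules $\Gamma(E/Y;R^q)$ are contractible. For $K\subset Y$, the restriction $\Sec(E/Y)\to\Sec(E|_K/K)$ is surjective. It is a quasi-isomorphism if $K\subset Y$ is a weak equivalence.
\end{lem}

\begin{proof}
We claim that $L(E;V)\to Y$ is a Kan fibration, and a trivial one if $V$ is contractible. It suffices to treat $Y=\Delta^m$. Then $(p,\id):E\to\Delta^m\times E$ is an injective weak equivalence, so it has a retraction over $\Delta^m$. Hence $L(E;V)$ is a retract of $\Delta^m\times(k[E]\otimes V)$ over $\Delta^m$, which proves the claim.

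By (R2), $\Gamma(E/Y;R^q)$ is therefore contractible, and its sections extend from any simplicial subset. If $K\subset Y$ is a weak equivalence, restriction of sections is a trivial fibration for every $V$, and Lemma~\ref{L:stable} applies.
\end{proof}

\subsection{Evaluation on cycles}
The simplicial map $\Gamma(E/Y;V)\otimes k[Y]\to k[E]\otimes V$ given by $s\otimes y\mapsto s(\id,y)$ induces a chain map
\[
\ev:\Sec(E/Y)\otimes C_\ast(Y)\longrightarrow\wC_\ast(E).
\]
For a cycle $u\in\Sec(E/Y)$ we write $u_\#=\ev(u\otimes-)$. By pulling $u$ back, we obtain maps $u_\#:C_\ast(K)\to\wC_{\ast+|u|}(K\times_YE)$, natural in $K\to Y$. In particular $u_\#$ is defined on the homology of pairs over $Y$.

\begin{lem}\label{L:sharp}
Let $u$ and $v$ be cycles in section complexes.
\begin{enumerate}
\item $(u\times v)_\#(z\times z')=(-1)^{|v||z|}\,u_\#z\times v_\#z'$.
\item For $\tau\in H^d(Y,K)$ and $z\in H_\ast(Y,K)$, one has $p^\ast\tau\cap u_\#z=(-1)^{d|u|}\,u_\#(\tau\cap z)$.
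\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds on chains, because the shuffle map is associative and symmetric.

For (2), let $\delta$ be the diagonal of $Y$. Represent $\delta_\ast z$ by the shuffle image of a cycle $\sum z'\otimes z''\in C_\ast(Y,K)\otimes C_\ast(Y)$, so that $\tau\cap z=\sum\tau(z')z''$. Let $1\in\Sec(Y/Y)$ be the section $y\mapsto y\otimes1$. The cycle $1\times u$ pulls back to $u$ along $\delta$, and the map covering $\delta$ is $(p,\id):E\to Y\times E$. By naturality and (1),
\[
(p,\id)_\ast u_\#z=(1\times u)_\#\delta_\ast z=\textstyle\sum(-1)^{|u||z'|}\,z'\times u_\#z''.
\]
Evaluating $\tau$ on the first factor gives (2).
\end{proof}

\subsection{Poincar\'e duality for sections}
The next statement extends duality from local systems to the fibres of a fibration, by the usual Postnikov induction.

\begin{prop}\label{P:duality}
Let $X$ satisfy twisted duality, let $Y=\Sing X$, and let $E\to Y$ be a Kan fibration. Then
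\[
\Phi:\Sec(E/Y)\longrightarrow\wC_{\ast+d}(E),\qquad\Phi(u)=\ev(u\otimes[X]),
\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemmas~\ref{L:stable} and~\ref{L:restrict}, it suffices to show that evaluation on $[X]$,
\[
\pi_i\Gamma(E/Y;V)\longrightarrow\pi_{i+d}(k[E]\otimes V),
\]
is bijective for all $V$ and all $i\geq1$. Both sides are invariant under fibrewise homotopy equivalence. A Kan fibration over a connected base is fibrewise homotopy equivalent to a minimal one, and a minimal fibration is a fibre bundle \cite[\S\S10, 11, 19]{Ma}. So we may assume that $E=Q\times_GF$, for a simplicial group $G$ and a principal $G$-bundle $Q\to Y$.

For a simplicial $k[G]$-module $W$, put
\[
W^h=\Map_G(Q,W),\qquad W_h=k[Q]\otimes_{k[G]}W.
\]
Evaluation $W^h\otimes k[Y]\to W_h$ sends $s\otimes y$ to $\tilde y\otimes s(\tilde y)$, for any lift $\tilde y\in Q$ of $y$. Evaluating on $[X]$ gives maps $\Phi_i:\pi_iW^h\to\pi_{i+d}W_h$. Our map is the case $W=k[F]\otimes V$. We show that $\Phi_i$ is bijective for every $W$ and every $i\geq1$. Call $W$ \emph{good} if this holds and $\Phi_0$ is injective.

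\smallskip
\emph{(a) Extensions of good modules are good.} Let $0\to W'\to W\to W''\to0$ be exact. It remains exact under $(-)_h$, since $G$ acts freely on $Q$. The map $W^h\to (W'')^h$ is a Kan fibration with kernel $(W')^h$. The maps $\Phi_i$ thus compare two long exact sequences, the first ending at $\pi_0(W'')^h$. Apply the five lemma.

\smallskip
\emph{(b) If $\pi_jW=0$ for $j\leq t$, then $\pi_iW^h=0=\pi_{i+d}W_h$ for $0\leq i\leq t-d$.} The skeleta of $Y$ filter $W_h$. The quotients are direct sums of modules $(k[\Delta^s]/k[\partial\Delta^s])\otimes W$, whose homotopy groups are $\pi_{\ast-s}W$. This gives the claim for $W_h$. The obstructions to contracting an $i$-sphere in $W^h$ lie in the groups $H^s(X;\pi_{s+i}W)$. These vanish for $s\leq d$ by hypothesis, and for $s>d$ by twisted duality. In particular, acyclic modules are good.

\smallskip
\emph{(c) Let $N$ be a $k[\pi_0G]$-module. Then the Eilenberg--Mac\,Lane module $W=K(N,t)$ is good.} We may replace $G$ by $\pi_0G$, and $Q$ by the corresponding covering of $Y$. Then
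\[
\pi_iW^h=H^{t-i}(X;N),\qquad\pi_{i+d}W_h=H_{d-t+i}(X;N).
\]
By the formula $\tilde y\otimes s(\tilde y)$ and the Eilenberg--Zilber theorem, $\Phi_i$ applies the diagonal to $[X]$ and evaluates a cocycle on one factor. So it is $\pm\cap[X]$, which is bijective.

\smallskip
Now let $W$ be arbitrary. Let $W^{(t)}\subset W$ be the $k[G]$-submodule of simplices all of whose faces of dimension less than $t$ vanish. Its homotopy groups are zero below $t$, and agree with those of $W$ from $t$ on. Recording the homotopy classes of the $t$-dimensional faces of a simplex gives an equivariant surjection
\[
W^{(t)}/W^{(t+1)}\longrightarrow K(\pi_tW,t)
\]
with acyclic kernel. By (a), (b), (c) and induction, every $W/W^{(t)}$ is good. For fixed $i\geq1$ and $t>i+d$, (b) shows that $W\to W/W^{(t)}$ induces bijections on the source and on the target of $\Phi_i$.
\end{proof}

\section{An $E_{n+1}$-algebra structure on boundary-preserving operators}\label{S:operators}

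In this section $X$ is any space.

\begin{rem}[\emph{Sketch of the construction}]
Regard the last coordinate of $I^n\times I$ as time. A little cube labelled by an operator $T$ is an instruction to apply $T$ to a map $I^n\to X$, inside the shadow of the cube, at the time given by its height. If two shadows meet, the heights decide the order. If they do not meet, the order is irrelevant.
\end{rem}

\subsection{Step 1: the operators}
Let $P=\Sing(X^{I^n})$ and $B=\Sing(X^{\partial I^n})$. A $j$-simplex of $P$ is a map $\phi:\Delta^j\times I^n\to X$. Restriction $P\to B$ is a Kan fibration, hence so is the first projection $P\times_BP\to P$.

\begin{definition}
We set
\[
\Op(V)=\Gamma(P\times_BP/P;V),\qquad\A(X)=\Tot\,\Op(R)=\Sec(P\times_BP/P).
\]
\end{definition}

Explicitly, an $m$-simplex $T$ of $\Op(V)$ is a family of linear maps
\[
T_\theta:k[P_j]\longrightarrow k[P_j]\otimes V_j,\qquad\theta:[j]\to[m],
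\]
compatible with faces and degeneracies, such that $T_\theta(\phi)$ only involves maps that agree with $\phi$ on $\Delta^j\times\partial I^n$. There are two operations on $m$-simplices.

\emph{Composition.} For $T\in\Op(V)$ and $T'\in\Op(V')$, define $TT'\in\Op(V\otimes V')$ by $(TT')_\theta=(T_\theta\otimes\id)\circ T'_\theta$. This is bilinear and associative, with unit the identity $1\in\Op(k)$.

\emph{Rescaling.} Let $s$ be a singular $m$-simplex in the space of little $n$-cubes. For each $\theta$ it gives an embedding $s_\theta:\Delta^j\times I^n\to\Delta^j\times I^n$ over $\Delta^j$. Suppose that $\psi\in P_j$ has the same boundary values as $\phi\circ s_\theta$. Let $\phi\triangleleft_s\psi$ be equal to $\psi\circ s_\theta^{-1}$ on the image of $s_\theta$, and to $\phi$ elsewhere. It is continuous and has the same boundary values as $\phi$. Define $s\cdot T\in\Op(V)$ by
\[
(s\cdot T)_\theta(\phi)=\sum(\phi\triangleleft_s\psi)\otimes v,\qquad\text{where }\ T_\theta(\phi\circ s_\theta)=\sum\psi\otimes v.
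\]
Both operations are simplicial and natural in the coefficient modules.

\begin{lem}\label{L:rules}
\begin{enumerate}
\item $\id\cdot T=T$ and $s\cdot(s'\cdot T)=(s\circ s')\cdot T$.
\item $s\cdot1=1$ and $s\cdot(TT')=(s\cdot T)(s\cdot T')$.
\item If $s$ and $s'$ have disjoint images at every point of $\Delta^m$, then $(s\cdot T)(s'\cdot T')$ and $(s'\cdot T')(s\cdot T)$ agree under $V\otimes V'\cong V'\otimes V$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit $\theta$. Part (1) follows from $\phi\triangleleft_s((\phi\circ s)\triangleleft_{s'}\psi)=\phi\triangleleft_{s\circ s'}\psi$. Part (2) follows from $(\phi\triangleleft_s\psi)\circ s=\psi$ and $(\phi\triangleleft_s\psi)\triangleleft_s\chi=\phi\triangleleft_s\chi$. In (3), inserting a map into one cube does not change the restriction to the other, and the two insertions commute.
\end{proof}

\subsection{Step 2: the operad}
The order of the heights may change along a singular simplex of $\mathcal C_{n+1}(r)$, so we pass to small simplices. Write the cubes of $c\in\mathcal C_{n+1}(r)$ as $c_i=s_i\times h_i$, with \emph{shadow} $s_i$ a little $n$-cube and \emph{height} $h_i$ a little interval. For a total order $\sigma$ on $\{1,\dots,r\}$, let $U_\sigma\subset\mathcal C_{n+1}(r)$ be the open set defined by the condition:
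\begin{quote}
whenever $i<_\sigma j$, the closed cubes $s_i$ and $s_j$ are disjoint, or $h_i$ lies strictly below $h_j$.
\end{quote}
Put $\OO(r)=\bigcup_\sigma\Sing\,U_\sigma\subset\Sing\,\mathcal C_{n+1}(r)$.

\begin{lem}\label{L:operad}
$\OO$ is a suboperad, and $\mathcal P=C_\ast(\OO)\otimes\mathcal E$ is an $E_{n+1}$-operad.
\end{lem}

\begin{proof}
The symmetric group permutes the sets $U_\sigma$. If $c\in U_\sigma$ and $c^i\in U_{\sigma_i}$, then the operadic composite $c(c^1,\dots,c^r)$ lies in the open set of the lexicographic order. Indeed, both alternatives in the condition are inherited by subcubes and preserved by rescaling. So $\OO$ is a suboperad.

The union of the $U_\sigma$ is the space of configurations whose closed cubes are pairwise disjoint: given such a configuration, order it by the lower endpoints of the $h_i$. Shrinking cubes about their centres shows that the inclusion of this space in $\mathcal C_{n+1}(r)$ is a homotopy equivalence. By the small simplices theorem, $C_\ast\OO(r)\to C_\ast\mathcal C_{n+1}(r)$ is a chain homotopy equivalence. So is the augmentation $\mathcal E(r)\to k$, and $\Sigma_r$ acts freely on $\mathcal P(r)$.
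\end{proof}

\subsection{Step 3: the action}
Let $c$ be an $m$-simplex of $\OO(r)$, and let $T_i\in\Op(V_i)$ be $m$-simplices. Choose an order $\sigma=(i_1<\dots<i_r)$ such that $c$ lies in $U_\sigma$. Following Budney~\cite{Bu}, set
\begin{equation}\label{eq:kappa}
\kappa(c;T_1,\dots,T_r)=(s_{i_1}\cdot T_{i_1})\cdots(s_{i_r}\cdot T_{i_r})\in\Op(V_1\otimes\dots\otimes V_r),
\end{equation}
where the coefficient factors are put back in their standard order. For $r=0$ this is $1$.

\begin{theorem}\label{T:action}
Formula~\eqref{eq:kappa} makes $\A(X)$ an algebra over the $E_{n+1}$-operad $\mathcal P$.
\end{theorem}

\begin{proof}
Suppose that $c$ lies in both $U_\sigma$ and $U_{\sigma'}$, and that the two orders disagree on a pair $i,j$. Since $h_i$ cannot be both below and above $h_j$, the shadows $s_i$ and $s_j$ are disjoint at every point of $\Delta^m$. One passes from $\sigma$ to $\sigma'$ by adjacent transpositions of such pairs. By Lemma~\ref{L:rules}(3), $\kappa$ does not depend on $\sigma$. It is therefore simplicial and equivariant. It is also multilinear, unital, and natural in the $V_i$.

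For associativity, compute the action of $c(c^1,\dots,c^r)$ with the lexicographic order. Writing $s^i_a$ for the shadows of $c^i$, Lemma~\ref{L:rules}(1) and (2) give
\[
\prod_i\prod_a(s_i\circ s^i_a)\cdot T_{ia}=\prod_i s_i\cdot\Big(\prod_a s^i_a\cdot T_{ia}\Big),
\]
which is the required identity.

Now take $R$ as coefficients, and follow $\kappa$ by the action $\mathcal E(r)\otimes R^{\otimes r}\to R$ of (R3). By naturality of $\kappa$, this makes $\Op(R)$ an algebra over the operad $k[\OO]\otimes\mathcal E$ in simplicial chain complexes. Apply the lax symmetric monoidal functor $\Tot$.
\end{proof}

\section{Chain models for brane operations}\label{S:brane}

\subsection{Brane operations for spaces with duality}
Let $X$ and $X'$ satisfy twisted duality in the same dimension $d$. We call $f:X\to X'$ an \emph{orientation preserving homology equivalence} if $f_\ast[X]=[X']$ in homology and $f$ induces isomorphisms on homology with coefficients in every local system of $k$-modules on $X'$. If $X'$ is simply connected, the second condition just says that $H_\ast(f;k)$ is bijective, because a quasi-isomorphism of bounded below free complexes is a chain homotopy equivalence.

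By Lemma~\ref{L:twisted}, the following theorem applies to every $n$-connected Poincar\'e duality space.

\begin{theorem}\label{T:main}
Let $X$ satisfy twisted duality in dimension $d$.
\begin{enumerate}
\item The complex $C_{\ast+d}(X^{S^n})$ is quasi-isomorphic to the $E_{n+1}$-algebra $\A(X)$.
\item If $X$ is a closed oriented manifold, the induced product on $H_{\ast+d}(X^{S^n})$ is the sphere product.
\item An orientation preserving homology equivalence $f:X\to X'$ induces a morphism $\A(X)\to\A(X')$ in the homotopy category of $\mathcal P$-algebras, functorially in $f$. Its underlying map is the one induced by $f^{S^n}$ on chains.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $S^n=I^n/\partial I^n$, $Y=\Sing X$ and $E=\Sing(X^{S^n})$. The inclusion $Y\subset P$ of the constant maps is a weak equivalence. The restriction of $P\times_BP\to P$ to $Y$ is the fibration $E\to Y$ given by evaluation at the base point. By Lemma~\ref{L:restrict}, Proposition~\ref{P:duality} and \S\ref{SS:R}, the three maps
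\begin{equation}\label{eq:zigzag}
\A(X)\xrightarrow{\ \rho\ }\Sec(E/Y)\xrightarrow{\ \Phi\ }\wC_{\ast+d}(E)\longleftarrow C_{\ast+d}(X^{S^n})
\end{equation}
are quasi-isomorphisms, where $\rho$ is restriction to constant maps. With Theorem~\ref{T:action}, this proves (1). Parts (2) and (3) are proved in \S\ref{SS:product} and \S\ref{SS:natural}.
\end{proof}

\subsection{Comparison with the sphere product}\label{SS:product}
Since $\mathcal C_{n+1}(2)$ is connected, we may compute the product of $\A(X)$ using the cup product of $R$ and any vertex of $\OO(2)$. Take two cubes with disjoint shadows $s_1,s_2$, placed side by side. They define a pinching map $S^n\to S^n\vee S^n$, and hence a fibrewise map $\mu:E\times_YE\to E$.

Let $y$ be a constant map. Its restrictions to $s_1$ and $s_2$ are both equal to $y$. If $T(y)=\sum\psi\otimes v$ and $T'(y)=\sum\psi'\otimes v'$, then \eqref{eq:kappa} sends $y$ to $\sum\mu(\psi,\psi')\otimes v\otimes v'$. So the product $\bullet$ of $\A(X)$ satisfies, on chains,
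\begin{equation}\label{eq:product}
\rho(T\bullet T')=\mu_\ast\delta^\ast(\rho T\times\rho T'),
\end{equation}
where $\delta:Y\to Y\times Y$ is the diagonal.

Now let $X=M$ be a closed oriented manifold. We recall the sphere product \cite[Section 5]{CV}, \cite[\S7.2]{GTZ}, writing the Thom collapse in terms of pairs. Let $U$ be an open tubular neighbourhood of the diagonal $D\subset M^2$, and let $\tau\in H^d(U,U\setminus D)$ be the Thom class. For a fibration $q:F\to M^2$, the Gysin map is
\begin{multline*}
\delta_!:H_\ast(F)\to H_\ast(F,F|_{M^2\setminus D})\cong H_\ast(F|_U,F|_{U\setminus D})\\
\xrightarrow{\ q^\ast\tau\cap\ }H_{\ast-d}(F|_U)\cong H_{\ast-d}(F|_D).
\end{multline*}
The class $\tau$ is normalized so that $\delta_!([M]\times[M])=[M]$ for the identity fibration. Taking $F=M^{S^n}\times M^{S^n}$, the sphere product of $a,b\in H_\ast(M^{S^n})$ is
\[
a\star b=(-1)^{d(|a|-d)}\mu_\ast\delta_!(a\times b).
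\]
The sign is the customary one attached to the degree shift, and is often left implicit.

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Let $u,v\in\Sec(E/Y)$ be cycles, and put $a=u_\#[M]$, $b=v_\#[M]$ and $w=u\times v$. Apart from the cap product, each arrow in the definition of $\delta_!$ is induced by an inclusion of pairs over $M^2$, or is inverse to such a map. So it commutes with $w_\#$. The cap product is covered by Lemma~\ref{L:sharp}(2). Hence
\[
\delta_!\,w_\#([M]\times[M])=(-1)^{d(|u|+|v|)}(\delta^\ast w)_\#[M].
\]
By Lemma~\ref{L:sharp}(1), the left side is $(-1)^{d|v|}\delta_!(a\times b)$. Apply $\mu_\ast$ and use $|u|=|a|-d$. This gives $\Phi(\mu_\ast\delta^\ast(u\times v))=a\star b$ in homology, and we conclude by \eqref{eq:product}.
\end{proof}

\subsection{Naturality}\label{SS:natural}
We use primes for the objects attached to $X'$.

\begin{proof}[Proof of Theorem~\ref{T:main}(3)]
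Suppose first that $f$ is an inclusion, so that $P\subset P'$. Let $\A(X,X')\subset\A(X')$ consist of the operators that send each $\phi\in P$ to a combination of simplices of $P$. Composition and rescaling preserve this condition. So we have maps of $\mathcal P$-algebras
\begin{equation}\label{eq:roof}
\A(X)\longleftarrow\A(X,X')\longrightarrow\A(X').
\end{equation}
The left one is the base change of the restriction $r:\A(X')\to\Sec(P\times_{B'}P'/P)$ along the inclusion of $\A(X)$ in its target.

By Lemma~\ref{L:restrict}, $r$ is surjective and is equivalent to $\Sec(E'/Y')\to\Sec(E'|_Y/Y)$. Since $f_\ast[X]$ and $[X']$ are homologous, the composite
\[
\Sec(E'/Y')\longrightarrow\Sec(E'|_Y/Y)\xrightarrow{\ \Phi\ }\wC_{\ast+d}(E'|_Y)\longrightarrow\wC_{\ast+d}(E')
\]
is chain homotopic to the map $\Phi'$ of $X'$. The maps $\Phi$ and $\Phi'$ are quasi-isomorphisms by Proposition~\ref{P:duality}, and the last arrow is one by the Serre spectral sequence. So $r$ is a surjective quasi-isomorphism, and so is the left map of \eqref{eq:roof}. Thus \eqref{eq:roof} is a morphism in the homotopy category. The same chain homotopy shows that \eqref{eq:zigzag} identifies its underlying map with $f^{S^n}_\ast$. In particular it is invertible when $f$ is a homotopy equivalence.

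These morphisms compose correctly. For $X\subset X'\subset X''$, consider the algebra of operators on $X''$ that preserve both $P$ and $P'$. It is the preimage of $\A(X,X')$ under $\A(X',X'')\to\A(X')$, so it maps to $\A(X,X')$ by a quasi-isomorphism. It is also contained in $\A(X,X'')$, which gives the claim.

For general $f$, let $M_f$ be the mapping cylinder, and define $\A(f)$ by the zigzag $\A(X)\to\A(M_f)\xleftarrow{\sim}\A(X')$. Given also $g:X'\to X''$, the homotopy colimit $H$ of $X\to X'\to X''$ contains $M_f$, $M_g$ and $M_{gf}$. Let $j,j',j''$ be the morphisms from $\A(X),\A(X'),\A(X'')$ to $\A(H)$. The case of inclusions gives
\[
j'\A(f)=j,\qquad j''\A(g)=j',\qquad j''\A(gf)=j.
\]
Since $j''$ is invertible, $\A(gf)=\A(g)\A(f)$. Finally $\A(\id)$ is an invertible idempotent, hence the identity.
\end{proof}

We end by showing that the hypothesis on $f$ cannot be dropped. The maps of Poincar\'e duality spaces of \cite[\S5.4]{GTZ} are required to satisfy $f_\ast(f^\ast\alpha\cap[X])=\alpha\cap[X']$, which amounts to $f_\ast[X]=[X']$.

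\begin{ex}\label{E:collapse}
Let $k\neq0$ and $a>n$, and let $f:S^a\times S^a\to S^{2a}$ collapse $S^a\vee S^a$. This is a degree one map of $n$-connected manifolds. The constant spheres over the two factors give classes $x,y\in H_a((S^a\times S^a)^{S^n})$, and $x\star y$ is the class of a point up to sign. Hence $f_\ast(x\star y)\neq0$, whereas $f_\ast x=f_\ast y=0$. So no structure lifting the sphere product is natural for $f$.
\end{ex}

\begin{prop}\label{P:sharp}
Let $f:X\to X'$ be a map of simply connected Poincar\'e duality spaces with $f_\ast[X]=[X']$. If $f^{S^n}_\ast$ preserves the products of Theorem~\ref{T:main} in the derived category, then $H_\ast(f;k)$ is bijective.
\end{prop}

\begin{proof}
We have $\Gamma(Y/Y;R)_m=N^\ast(\Delta^m\times Y)$. So the inclusion $N^\ast(Y)\subset\Sec(Y/Y)$ of simplicial degree zero is a quasi-isomorphism, and $\Phi$ identifies $N^\ast(Y)$ with $C_{\ast+d}(X)$. By \eqref{eq:product}, the inclusion of constant spheres takes the cup product of $N^\ast(Y)$ to our product.

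The augmentation $\epsilon$ of $C_\ast$ extends to $\wC_\ast$ by evaluating elements of $R^j_j$ on the top simplex, with suitable signs. Hence $\epsilon\Phi(\alpha)=\pm\alpha([X])$ for $\alpha\in N^\ast(Y)$. Multiplying constant spheres and applying $\epsilon$ therefore gives the pairing $\pm(\alpha\cup\beta)([X])$ on $C_{\ast+d}(X)$. This pairing is perfect, by duality and the proof of Lemma~\ref{L:twisted}.

By hypothesis $f_\ast:C_\ast(X)\to C_\ast(X')$ preserves these pairings, so it is injective on homology. It is surjective because $f_\ast(f^\ast\alpha\cap[X])=\alpha\cap[X']$.
\end{proof}

\end{document}
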